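\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\sS}{\mathsf S}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\Un}{\mathrm U}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Or}{\mathrm O}
\newcommand{\Hom}{\mathrm{Hom}}
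\newcommand{\sph}{\mathrm{sph}}
\newcommand{\st}{\mathrm{st}}

\title[Shalika models on $\Un_{n,n}$ and $\PGU_{n,n}$]{Shalika models of unramified and of generic Iwahori-spherical representations of $\Un_{n,n}$ and $\PGU_{n,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F70, 22E50, 20C08}
\keywords{Shalika models, unitary groups, Casselman--Shalika formula.}

\begin{document}

\begin{abstract}
Consider the groups $\Un_{n,n}$ and $\PGU_{n,n}$ attached to the unramified quadratic extension of a $p$-adic field. For every $n$, we compute the dimension of the space of Shalika functionals on every irreducible representation which is unramified (generic or not), or generic with an Iwahori-fixed vector. For generic unramified representations of $\PGU_{n,n}$ it is $2^{n-1}$ when $n$ is odd and $2^{n-2}$ when $n$ is even. We also prove a Casselman--Shalika formula for all spherical Shalika functions on the whole group.
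\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Shalika functionals on $\GL_{2n}$ over a $p$-adic field are unique up to scalar \cite{JR}, and Sakellaridis \cite{Sa} expressed their values on spherical vectors in terms of $\Sp_{2n}(\C)$. Quasi-split unitary groups have Shalika models as well. For $\PGU_{2,2}$, Morimoto \cite{Mo} related them to the theta correspondence with $\mathrm{GSp}_4$. Cauchi and Gutierrez Terradillos \cite{CG} proved that a generic unramified representation of $\PGU_{2,2}$ has a one-dimensional space of Shalika functionals, and gave a Casselman--Shalika formula. Ge \cite[Theorem C]{Ge} has since shown that the dimension is at most one for every irreducible representation of $\GU_{2,2}$. In higher rank, the multiplicity formulas known to us concern discrete series and are due to Beuzart-Plessis and Wan (\cite{BW}; see also \cite[\S4]{ChG}).

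This article extends the multiplicity theorem and the explicit formula of \cite{CG} to every rank. It also shows what happens when genericity is dropped, and when the spherical vector is replaced by an Iwahori-fixed one.

\subsection{Local Shalika functionals in arbitrary rank}\label{ss:intro}

Let $F$ be a non-archimedean local field of characteristic zero with residue field of cardinality $q$, possibly even. Let $E/F$ be the unramified quadratic extension. An invertible Hermitian matrix $B$ of size $n$ defines a Shalika subgroup $S_B\subset\GU_{n,n}(F)$, its intersection $S_B^1$ with $\Un_{n,n}(F)$, and a character $\psi_B$ (see \S\ref{ss:groups}). There are two isometry classes $B_+$ and $B_-$, according to whether the valuation of $\det B$ is even or odd.

\begin{theorem}\label{thm1}
Let $\Pi$ be a generic unramified irreducible representation of $\PGU_{n,n}(F)$. For every $B$,
\[\dim\Hom_{S_B}(\Pi,\psi_B)=\begin{cases}2^{n-1}&\text{if $n$ is odd,}\\2^{n-2}&\text{if $n$ is even.}\end{cases}\]
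\end{theorem}

For $n=2$ and $B=B_+$ this is the multiplicity statement of \cite[Theorem 1.1]{CG}. Uniqueness therefore fails for every $n\ge3$.

Our main result is easiest to state for $\Un_{n,n}(F)$. Let $\pi$ be an irreducible subquotient of the normalized principal series attached to unramified characters $\xi_1,\dots,\xi_n$ of $E^\times$. Put $z_i=\xi_i(\varpi)$, with $\varpi$ a uniformizer. For $b\in\C^\times$, let $m(b)$ be the multiplicity of $b$ in the list $z_1,z_1^{-1},\dots,z_n,z_n^{-1}$.

A \emph{segment} of length $l$ is a set $\{b,q^2b,\dots,q^{2l-2}b\}$. For each $h\ge1$, split $\{b:m(b)\ge h\}$ into maximal segments. Let $\fm$ be the multiset of all segments obtained in this way. A segment $\Delta$ is \emph{symmetric} if $\Delta^{-1}=\Delta$, and \emph{good} if it is symmetric and contains $-1$ or $q$. Let $2k$ be the number of non-symmetric segments in $\fm$, counted with multiplicity.

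We consider two cases: the \emph{spherical case}, where $\pi$ is unramified, and the \emph{Steinberg case}, where $\pi$ is generic. For a good segment $\Delta$ of multiplicity $r\ge1$ in $\fm$, put
\[\gamma_\Delta=\begin{cases}2^{\lfloor r/2\rfloor}+2^{\lfloor (r-1)/2\rfloor}&\text{in the Steinberg case, if }q\in\Delta,\\
2^{r/2-1}&\text{otherwise, if $r$ is even,}\\
0&\text{otherwise, if $r$ is odd.}\end{cases}\]
Taking the product over the distinct good segments of $\fm$, define
\begin{equation}\label{kappa}
\kappa(z)=2^{\,k+m(1)/2+\lceil m(-q)/2\rceil}\prod_{\Delta}\gamma_\Delta .
\end{equation}

\begin{theorem}\label{thm2}
Let $\pi$ be an irreducible representation of $\Un_{n,n}(F)$ which is unramified, or generic with a non-zero Iwahori-fixed vector. Then the two dimensions $\dim\Hom_{S^1_{B_\pm}}(\pi,\psi_{B_\pm})$ are, in some order,
\[\lceil\kappa(z)/2\rceil\quad\text{and}\quad\lfloor\kappa(z)/2\rfloor .\]
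In particular, an unramified representation has a Shalika model if and only if every good segment has even multiplicity in $\fm$.
\end{theorem}

Theorem \ref{thmGU} gives the corresponding statement for $\PGU_{n,n}(F)$. If $\pi$ is generic and $\fm$ consists of $l$ distinct good segments containing $q$, both dimensions are $2^{l-1}$. This agrees with the results on discrete series quoted above. In general the dimensions need not be powers of two: for $n=4$, $z=(q,q,q,q)$ and $\pi$ generic, both are $3$.

Here is the strategy. We identify the direct sum of the two spaces of Shalika functionals with the dual of an explicit finite-dimensional commutative algebra $A_z$. We bound $\dim A_z$ from above by induction on $n$, using divisibility relations between polynomials. We bound it from below by mapping $A_z$ to the cohomology of a variety of square roots, which plays the role of the variety of lifts of a Langlands parameter to $\Sp_{2n}(\C)$.

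The idea that multiplicities count such lifts appears in Prasad's conjectures \cite{Pr}. It also underlies the results of Feigon--Lapid--Offen \cite{FLO} and Beuzart-Plessis \cite{BP} on unitary periods of $\GL_n(E)$. The flag varieties we use are modelled on those of Kazhdan--Lusztig \cite{KL}.

We do not treat ramified extensions $E/F$, or representations outside the two classes of Theorem \ref{thm2}. The theta correspondence is not used, and we make no claim about it.

\subsection{A Casselman--Shalika formula on $\PGU_{n,n}$}

Let $W$ be the Weyl group of $\Sp_{2n}$, acting on $\cB=\C[x_1^{\pm1},\dots,x_n^{\pm1}]$. For integers $\lambda_1\ge\dots\ge\lambda_n\ge0$ put
\[\Omega_\lambda=\sum_{w\in W}w\Bigg(x^\lambda\prod_{i<j}\frac{(1+q^{-1}x_j/x_i)(1+q^{-1}/x_ix_j)}{(1-x_j/x_i)(1-1/x_ix_j)}\prod_i\frac1{1-x_i^{-2}}\Bigg).\]
In \S\ref{ss:groups} we realize the Shalika models for all $B$ in one space $\cV$ of functions $f(B,g)$. A spherical $f$ is determined by its values $f(\varpi^\lambda,1)$, where $\varpi^\lambda=\mathrm{diag}(\varpi^{\lambda_i})$.

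\begin{theorem}[Theorem \ref{thmCS}]\label{thm3}
The spherical vectors of $\cV$ correspond bijectively to the linear forms $\ell$ on $\cB^W$, through
\[f_\ell(\varpi^\lambda,1)=(-1)^{\sum(n-i)\lambda_i}\,q^{-\sum(n-i+\frac12)\lambda_i}\,\ell(\Omega_\lambda).\]
The spherical Hecke algebra acts through multiplication by a subalgebra of $\cB^W$.
\end{theorem}

Up to normalization, \cite[Theorem 1.3]{CG} is the case $n=2$, $\lambda_1=\lambda_2$. Formulas of the same type were found by Hironaka \cite{Hi} for Hermitian matrices, and by Hironaka--Komori \cite{HK} and Corato-Zanarella \cite{CZ} for spaces of Friedberg--Jacquet type. Like \cite{CZ}, we use straightening relations. Here they are derived from the Iwahori--Hecke algebra, so no uniqueness statement is needed.

\subsection{Structure of the manuscript}
Section 2 fixes notation. Section 3 proves the Casselman--Shalika formula and its analogue for vectors of Steinberg type. Section 4 reduces Theorem \ref{thm2} to the computation of $A_z$, which occupies Section 5. Section 6 treats $\PGU_{n,n}$.

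\section{Notation}

\subsection{Groups and Shalika models}\label{ss:groups}
Let $\cO$ and $\cO_E$ be the rings of integers, and $\fp=\varpi\cO$. Fix a character $\psi$ of $F$ which is trivial on $\cO$ but not on $\fp^{-1}$. Write $a^*$ for the conjugate transpose. Let $G=\GU_{n,n}(F)$ and $G^1=\Un_{n,n}(F)$ be defined by the form $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Put
\[\mathbf m(a,\nu)=\begin{pmatrix}a&\\&\nu\, (a^*)^{-1}\end{pmatrix},\qquad\mathbf u(b)=\begin{pmatrix}1&b\\&1\end{pmatrix}\qquad(a\in\GL_n(E),\ \nu\in F^\times,\ b=b^*).\]
Let $T$ be the diagonal torus. Let $U$ be the group of all $\mathbf u(b)\mathbf m(a,1)$ with $a$ upper unitriangular, and $\bar U$ its opposite. Put $K=G\cap\GL_{2n}(\cO_E)$. We use the Iwahori subgroup
\[J=U(\fp)\,T(\cO)\,\bar U(\cO),\]
attached to the \emph{opposite} Borel subgroup. For representations of $G^1$, the letters $K$ and $J$ stand for the intersections with $G^1$.

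For an invertible Hermitian matrix $B$, set
\[S_B=\{\mathbf u(b)\mathbf m(a,\nu):a^*Ba=\nu B\},\qquad\psi_B(\mathbf u(b)\mathbf m(a,\nu))=\psi(\operatorname{tr}Bb).\]
By \cite{Ja}, $B$ is $\GL_n(\cO_E)$-equivalent to a unique $\varpi^\lambda$ with $\lambda_1\ge\dots\ge\lambda_n$.

Let $\cV$ be the space of functions $f(B,g)$, right invariant under an open subgroup of $G$, such that
\[f(B,\mathbf u(b)\mathbf m(a,\nu)g)=\psi(\operatorname{tr}Bb)\,f(\nu^{-1}a^*Ba,g).\]
The centre of $G$ acts trivially on $\cV$. As a $G$-module, $\cV$ is the sum of the $\mathrm{Ind}_{S_B}^G\psi_B$ over the similarity classes of $B$. There is one class for odd $n$ and there are two for even $n$. As a $G^1$-module, $\cV$ is the sum of the two modules $\mathrm{Ind}_{S^1_{B_\pm}}^{G^1}\psi_{B_\pm}$. By Frobenius reciprocity, our task is to compute $\Hom_{G^1}(\pi,\cV)$ and $\Hom_G(\Pi,\cV)$.

\subsection{Root system and Hecke algebras}
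We use the root system of type $C_n$ in $\Z^n$. Its positive short roots are the $e_i\pm e_j$ with $i<j$, its positive long roots are the $2e_i$, and its simple reflections are $s_1,\dots,s_n$. A weight is \emph{dominant} if $\lambda_1\ge\dots\ge\lambda_n\ge0$. Let $\Lambda\subset\Z^n$ consist of the vectors whose coordinates all have the same parity. Put $y_i=x_i^2$ and
\[\cA^1=\C[y_1^{\pm1},\dots,y_n^{\pm1}]\ \subset\ \cA=\C[x^\mu:\mu\in\Lambda]\ \subset\ \cB,\qquad d(\lambda)=\prod_i\big((-1)^{n-i}q^{n-i+\frac12}\big)^{\lambda_i}.\]
For $\mu\in\Lambda$ write $\mu_i=2a_i-c$ and put $g_\mu=\mathbf m(\varpi^a,\varpi^c)$. This element is well defined modulo the centre.

Let $\cH$, $\cH^1$ and $\cH_K$ be the Hecke algebras of $\PGU_{n,n}(F)$, $G^1$ and $K$ with respect to $J$. The generators $T_s$ of $\cH_K$ have parameters $q_{s_i}=q^2$ for $i<n$ and $q_{s_n}=q$. Let $e_J$, $e_s$ and $e_K$ be the idempotents of $J$, $J_s=J\cup JsJ$ and $K$. Put $\omega_i=2(e_1+\dots+e_i)$ for $i<n$ and $\omega_n=e_1+\dots+e_n$. We use the Bernstein presentation \cite[\S3]{Lu} in the following form.
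\begin{enumerate}
\item[(H1)] The assignment $x^\mu\mapsto d(\mu)e_Jg_\mu e_J$, for dominant $\mu$, extends to an embedding $\cA\subset\cH$. As vector spaces, $\cH=\cA\otimes\cH_K=\cH_K\otimes\cA$, and likewise for $\cH^1$ and $\cA^1$.
\item[(H2)] The ring $\cA^s$ commutes with $T_s$. The centre of $\cH$ is $\cA^W$, and $e_K\cH e_K=\cA^We_K$. The same holds for $\cH^1$, whose centre acts on the principal series of \S\ref{ss:intro} by evaluation at $y=z$.
\item[(H3)] For $s=s_i$ and $\omega=\omega_i$ we have $T_sx^{s\omega}T_s=q_sx^\omega$. With (H2), this gives
\[e_sx^\omega e_s=q_se_sx^{s\omega}e_s=\tfrac{q_s}{q_s+1}(x^\omega+x^{s\omega})e_s.\]
\item[(H4)] The map $T_s\mapsto-q_sT_s^{-1}$, $x^\mu\mapsto x^{-\mu}$ is an automorphism of $\cH$ and of $\cH^1$.
\end{enumerate}
The sign of $d(\mu)$ is a character of $\Lambda/2\Z^n$, so it does not affect these relations.

A $J$-fixed vector has \emph{Steinberg type} if every $T_s$ acts on it by $-1$. An irreducible Iwahori-spherical representation has such a non-zero vector if and only if it is generic for a certain Whittaker datum attached to $K$ (\cite[Theorem 3.4]{So}, \cite{Luo}). Conjugation by $G$ is transitive on the Whittaker data of $G^1$ and on its hyperspecial subgroups, and it preserves or exchanges the two Shalika models. We may therefore assume that $\pi$ has a $K$-fixed vector in the spherical case, and a vector of Steinberg type in the Steinberg case. The two cases are treated together, with
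\[t=-q^{-1},\ \ \delta(x)=1\quad\text{(spherical)};\qquad t=q,\ \ \delta(x)=x^2-t\quad\text{(Steinberg)};\qquad\tau=|t|.\]

\section{A Casselman--Shalika formula for the Shalika model of $\PGU_{n,n}$}

\subsection{The formula}
Define $\cB^W$-linear maps $\cB\to\cB^W$ by
\begin{align*}
\sS^\sph(h)&=\sum_{w\in W}w\Big(h\,\frac{\prod_{\alpha>0\text{ short}}(1+q^{-1}x^{-\alpha})}{\prod_{\alpha>0}(1-x^{-\alpha})}\Big),\\
\sS^\st(h)&=\sum_{w\in W}w\Big(h\,x_1\cdots x_n\prod_{\alpha>0}\frac{1-qx^{-\alpha}}{1-x^{-\alpha}}\Big).
\end{align*}
We write $\sS$ for the map belonging to the case at hand. Let $C=\{\lambda\in\Z^n:\lambda_1\ge\dots\ge\lambda_n\ge-1\}$.

The $\sS^\sph(x^\lambda)$ with $\lambda$ dominant form a basis of $\cB^W$, and so do the $\sS^\st(x^\lambda)$ with $\lambda\in C$. Indeed, these are Hall--Littlewood polynomials. They are triangular with respect to orbit sums, and their leading coefficients are Poincar\'e polynomials of stabilizers \cite[\S10]{Ma}. These coefficients are products of factors $1+t+\dots+t^j$ and $1+t^j$, so they do not vanish. In particular, $\sS$ is surjective.

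\begin{theorem}\label{thmCS}
There is a linear bijection $\ell\mapsto f_\ell$ from $(\cB^W)^*$ onto the space of $K$-fixed vectors of $\cV$ (resp.\ vectors of Steinberg type), such that
\[(af_\ell)(\varpi^\lambda,1)=d(\lambda)^{-1}\ell(\sS(ax^\lambda))\qquad(a\in\cA,\ \lambda\in C).\]
For $a\in\cA^W$, the vector $af_\ell$ corresponds to $h\mapsto\ell(ah)$.
\end{theorem}

\subsection{Two auxiliary results}

\begin{lemma}\label{lemmove}
Let $\lambda\in C$ and $u\in U(\fp)$. There is $\bar b\in T(\cO)\bar U(\cO)$ such that $f(\varpi^\lambda,ug)=f(\varpi^\lambda,\bar bg)$ for all $f\in\cV$ and $g\in G$.
\end{lemma}

\begin{proof}
Write $u=\mathbf u(b)\mathbf m(a,1)$. Then $\psi(\operatorname{tr}\varpi^\lambda b)=1$, because $\lambda_n\ge-1$. The $(i,j)$ entry of $a^*\varpi^\lambda a-\varpi^\lambda$ has valuation greater than $\max(\lambda_i,\lambda_j)$. Gram--Schmidt orthogonalization, starting from the last basis vector, is therefore integral and preserves this property. Every unit of $\cO$ is a norm, so $a^*\varpi^\lambda a=h^*\varpi^\lambda h$ with $h\in\GL_n(\cO_E)$ lower triangular. Take $\bar b=\mathbf m(h,1)$.
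\end{proof}

For dominant $\mu\in\Lambda$ we have $g_\mu^{-1}T(\cO)\bar U(\cO)g_\mu\subset J$. Hence, for $f\in\cV^J$ and $\lambda\in C$,
\[(x^\mu f)(\varpi^\lambda,1)=d(\mu)f(\varpi^{\lambda+\mu},1).\]
Since $x^\mu$ is invertible, there are unique linear forms $L_f$ on $\cB$, for $f\in\cV^J$, such that
\begin{equation}\label{eqL}
L_f(x^\lambda)=d(\lambda)f(\varpi^\lambda,1)\quad(\lambda\in C),\qquad L_{af}(h)=L_f(ah)\quad(a\in\cA,\ h\in\cB).
\end{equation}

\begin{lemma}\label{lemvanish}
Let $\mathcal D\subset\cV^J$ be an $\cH_K$-stable subspace. If $f(\varpi^\lambda,1)=0$ for all $f\in\mathcal D$ and $\lambda\in C$, then $\mathcal D=0$.
\end{lemma}

\begin{proof}
Let $\mathfrak I\subset M_n(\cO_E)$ be the order of matrices which are lower triangular modulo $\varpi$, and let $I=\mathfrak I^\times$.

\emph{Step 1: Hermitian matrices in one double coset $I^*BI$ are $I$-equivalent.} It suffices to compare Hermitian matrices $B$ and $Bj$ with $j\in I$. Put $a^\dagger=B^{-1}a^*B$. Then $j=j^\dagger$ is a unit of the order $\mathfrak R=\mathfrak I\cap\mathfrak I^\dagger$. Modulo its radical, $\mathfrak R$ is a product of copies of $\mathbf F_{q^2}$ with a semilinear involution. So $j=h^\dagger h$ is solvable modulo the radical. The solution lifts to $\mathfrak R^\times$ by successive approximation, because the trace $\cO_E\to\cO$ is onto. Then $Bj=h^*Bh$.

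\emph{Step 2: $f(B,1)=0$ for all $B$ and all $f\in\mathcal D$.} Call $B$ null if this holds for $B$. Every $\varpi^\lambda$ with $\lambda_1\ge\dots\ge\lambda_n$ is null; for $\lambda_n<-1$ this follows from invariance under $U(\fp)$.

Let $s=s_i$ with $i<n$, and let $I_s=I\cup IsI$. The double cosets $I^*\backslash\GL_n(E)/I$ are indexed by the monomial matrices $\rho$ whose non-zero entries are powers of $\varpi$. A double coset containing a Hermitian matrix has symmetric $\rho$. At most two distinct matrices among $\rho,s\rho,\rho s,s\rho s$ are symmetric. By Step 1, the matrices $a^*Ba$ with $a\in I_s$ thus lie in at most two $I$-orbits. If $B$ is null, then
\[0=((1+T_s)f)(B,1)=\sum_{a\in I_s/I}f(a^*Ba,1),\]
so the second orbit is null too. The groups $I$ and $I_s$ generate $\GL_n(\cO_E)$, so every $B$ is null.

\emph{Step 3: $f(B,w)=0$ for all $B$, all $f\in\mathcal D$ and all $w\in W$.} We use induction on the length of $w$. Write $w=w's_\alpha$ with $\alpha$ simple and $w'\alpha>0$. Then
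\[((1+T_{s_\alpha})f)(B,w')=f(B,w)+\sum_{u\in U_\alpha(\cO)/U_\alpha(\fp)}f(B,w'u).\]
Since $w'uw'^{-1}\in U$, every term other than $f(B,w)$ vanishes by induction. The lemma follows, because $G=\bigcup_wUTwJ$.
\end{proof}

\subsection{Proof of Theorem \ref{thmCS}}
\emph{The spherical case.} We first show that, for $f\in\cV^K$, the form $L_f$ vanishes on
\[\mathcal R=x_n^{-1}\cB^{s_n}+\sum_{i<n}(x_{i+1}-tx_i)\cB^{s_i}.\]
By (H2) and \eqref{eqL}, the intersection $\mathcal R_s$ of the kernels of the $L_f$, for $f\in\cV^{J_s}$, is an $\cA^s$-module.

Let $s=s_n$. If $\lambda\in C$ and $\lambda_n=-1$, invariance under $U_{2e_n}(\cO)$ forces $f(\varpi^\lambda,1)=0$. Now $\cA^s$ contains $x_i^{\pm2}$ for $i<n$, as well as $x_1\cdots x_{n-1}(x_n+x_n^{-1})$. So these monomials $x^\lambda$ generate $x_n^{-1}\cB^s$ over $\cA^s$.

Let $s=s_i$ with $i<n$, and put $\alpha=e_i-e_{i+1}$ and $\omega=\omega_i$. Take $\lambda\in C$ with $\lambda_i-\lambda_{i+1}\in\{0,1\}$. Use the Iwahori factorization of $J_s$ and Lemma \ref{lemmove}. They show that the average of $f(\varpi^\lambda,jg_\omega)$ over $j\in J_s$ equals its average over the subgroup $\GL_2(\cO_E)$ attached to $\alpha$. This is an average over the $q^2+1$ maximal sublattices of the Hermitian lattice $\mathrm{diag}(\varpi^{\lambda_i},\varpi^{\lambda_{i+1}})$.

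Of these sublattices, $c$ give the type $\lambda+\omega-\alpha$ and the others give $\lambda+\omega$. Here $c$ is the number of isotropic lines in the reduction of the form rescaled by $\varpi^{-\lambda_{i+1}}$. Thus $c=q+1$ if $\lambda_i=\lambda_{i+1}$, and $c=1$ otherwise. Since $d(\alpha)=-q$, (H3) gives
\[q^2L_f(x^{\lambda+\omega}+x^{\lambda+\omega-2\alpha})=(q^2+1-c)L_f(x^{\lambda+\omega})-qc\,L_f(x^{\lambda+\omega-\alpha}).\]
In other words,
\[x^{\lambda+\omega}(1+qx^{-\alpha})(c-1+qx^{-\alpha})\in\mathcal R_s.\]
Multiply by units of $\cA^s$. We find that $\mathcal R_s$ contains $(x_{i+1}-tx_i)h$ and $(x_{i+1}-tx_i)(x_i+x_{i+1})h$ for every $s$-invariant monomial $h$. These elements generate $(x_{i+1}-tx_i)\cB^s$ over $\cA^s$. Hence $L_f(\mathcal R)=0$.

The map $\sS^\sph$ also kills $\mathcal R$: on each summand, the expression being symmetrized is anti-invariant under the corresponding reflection. Moreover $\cB/\mathcal R$ is spanned by dominant monomials. Indeed, if $\lambda_n<0$, then $x^\lambda$ is congruent to $0$ or to minus a monomial whose exponent has smaller Euclidean norm. If $\lambda_i<\lambda_{i+1}$, then $x^\lambda$ is congruent to $tx^{s_i\lambda}$ plus monomials of smaller norm. The basis property now gives $\ker\sS^\sph=\mathcal R$.

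So $L_f=\ell\circ\sS^\sph$ for a unique $\ell$. By the Iwasawa decomposition, $f\in\cV^K$ is determined by the values $f(\varpi^\lambda,1)$ with $\lambda$ dominant, and these can be prescribed freely. Hence $f\mapsto\ell$ is bijective.

\emph{The Steinberg case.} Put
\[\mathfrak s=\prod_{\alpha>0\text{ short}}(x^\alpha-q^2x^{-\alpha})\prod_i(x_i-qx_i^{-1})\in\cA.\]
For $s=s_i$, it is the product of $x^{\omega_i}-q_sx^{s\omega_i}$ and an element of $\cA^s$. So $e_s\mathfrak se_s=0$ by (H3), and $\mathfrak s$ maps $\cV^K$ to vectors of Steinberg type. Directly from the definitions,
\[\sS^\sph(\mathfrak sh)=\mathfrak d\,\sS^\st(h),\qquad\mathfrak d=\prod_{\alpha>0\text{ short}}(x^\alpha+x^{-\alpha}+q+q^{-1})\in\cB^W.\]
Multiplication by $\mathfrak d$ is injective, so every $\ell$ has the form $\ell_0(\mathfrak d\,\cdot)$. Applying $\mathfrak s$ to the spherical vector attached to $\ell_0$ gives a vector $f_\ell$ of Steinberg type with $L_{f_\ell}=\ell\circ\sS^\st$.

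Given any $f$ of Steinberg type, the basis property yields a unique $\ell$ such that $f-f_\ell$ vanishes at all $(\varpi^\lambda,1)$ with $\lambda\in C$. Then $f=f_\ell$ by Lemma \ref{lemvanish}. In both cases, the last assertion of the theorem follows from the $\cB^W$-linearity of $\sS$. \qed

\section{On the multiplicity of local Shalika functionals}

\subsection{Splitting algebras}
Call a polynomial \emph{palindromic} if it has the form $u^hp(u+u^{-1})$ with $p$ monic of degree $h$. In particular its degree is even. A homomorphism $\cB^W\to R$ is the same as a palindromic $P\in R[u]$ of degree $2n$, namely the image of $\prod_i(u-x_i)(u-x_i^{-1})$.

Put $\cB_R=\cB\otimes_{\cB^W}R$ and $P^{(i)}=\prod_{j>i}(u-x_j)(u-x_j^{-1})$. The ring $\cB_R$ is obtained from $R$ by successively adjoining a root $x_i$ of $P^{(i-1)}$, and each step is a free extension. The operator
\[\partial_W(h)=\sum_{w\in W}w\Big(h\prod_{\alpha>0}(1-x^{-\alpha})^{-1}\Big)\]
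defines a perfect pairing $(h,h')\mapsto\partial_W(hh')$ on $\cB$ over $\cB^W$. This follows by applying Euler's lemma on monogenic extensions at each step. The same statements hold for $\cA^1$, in the variables $y_i$.

Set $N=N_1\cdots N_n$ and $M=M_1\cdots M_n$, where
\begin{align*}
N_i&=\delta(x_i)\prod_{j>i}(x_i-tx_j)(x_i-tx_j^{-1}),\\
M_i&=(y_i+1)(y_i-\tau)\prod_{j>i}(y_i-t^2y_j)(y_i-t^2y_j^{-1}).
\end{align*}
Then $\sS(h)=\partial_W(hx^{\lambda_0}N)$ for a fixed monomial $x^{\lambda_0}$. Let $\fa_z\subset(\cA^1)^W$ be the maximal ideal of $z$, and define
\[\cI_z=\{a\in\cA^1:aM\in\fa_z\cA^1\},\qquad A_z=\cB^W/\sS(\cI_z\cB).\]
The ideal $\sS(\cI_z\cB)$ contains $\fa_z$, so $A_z$ is finite-dimensional. Call $P$ \emph{admissible for $z$} if $\cB^W\to R$ factors through $A_z$. By perfectness,
\begin{equation}\label{eqadm}
P\text{ is admissible for }z\iff\cI_zN=0\text{ in }\cB_R.
\end{equation}

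\subsection{Shalika functionals as linear forms on $A_z$}
Let $\phi_0\in\pi$ be a non-zero $K$-fixed vector (resp.\ vector of Steinberg type).

\begin{lemma}\label{lemann}
The annihilator of $\phi_0$ in $\cA^1$ is $\cI_z$.
\end{lemma}

\begin{proof}
Consider the spherical case. Macdonald's formula \cite[Theorem 4.2]{Ca} says that, for a dominant monomial $a\in\cA^1$, the element $e_Kae_K$ is a fixed non-zero constant times
\[\sum_{w\in W}w\Big(a\prod_{i<j}\frac{(1-q^{-2}y_j/y_i)(1-q^{-2}/y_iy_j)}{(1-y_j/y_i)(1-1/y_iy_j)}\prod_i\frac{1-q^{-1}/y_i}{1-1/y_i}\Big)e_K.\]
Both sides are $(\cA^1)^W$-linear in $a$, and dominant monomials span $\cA^1$ over the fraction field of $(\cA^1)^W$. So the formula holds for all $a$. The sum is $\partial_W$, in the variables $y_i$, applied to $aM$ times a monomial.

By irreducibility and (H1), $a\phi_0=0$ if and only if $e_Ka'a\phi_0=0$ for all $a'\in\cA^1$. By perfectness, this means $aM\in\fa_z\cA^1$. The Steinberg case follows from (H4), since $y\mapsto y^{-1}$ exchanges the two versions of $M$ up to a unit.
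\end{proof}

\begin{proposition}\label{propcrit}
Evaluation at $\phi_0$ identifies $\Hom_{G^1}(\pi,\cV)$ with $\{f_\ell:\ell\in A_z^*\}$.
\end{proposition}

\begin{proof}
Taking $J$-invariants is an equivalence between representations generated by their $J$-fixed vectors and $\cH^1$-modules \cite{Bo2}. So, by (H1) and Lemma \ref{lemann}, the possible images of $\phi_0$ are the $f_\ell$ with $\cI_zf_\ell=0$.

The space $\cI_zf_\ell$ is an $\cH^1$-module, since it is the image of the left ideal of $\cH^1$ annihilating $\phi_0$. By Lemma \ref{lemvanish}, it is zero if and only if $L_{af_\ell}=0$ for all $a\in\cI_z$. Since $L_{af_\ell}(h)=\ell(\sS(ah))$, the result follows.
\end{proof}

Let $\iota$ be the involution of $A_z$ induced by $x\mapsto-x$.

\begin{theorem}\label{thmA}
We have $\dim A_z=\kappa(z)$, and the trace of $\iota$ on $A_z$ is $0$ or $1$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm2}]
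The polynomial $\sS(x^\lambda)$ has the parity of $\sum\lambda_i$ (resp.\ of $n+\sum\lambda_i$). So the two summands of $\cV|_{G^1}$ correspond to the two eigenspaces of $\iota$. Now apply Proposition \ref{propcrit} and Theorem \ref{thmA}.
\end{proof}

\section{Proof of Theorem \ref{thmA}}

\subsection{Lines and levels}
A \emph{line} is a coset of $q^{2\Z}$ in $\C^\times$. Four lines are stable under inversion, and we call them \emph{self-dual}. Those containing $-1$ or $q$ are \emph{good}, and the other two are \emph{bad}.

Write a line as $\{\zeta t^{2j}\}$, where the \emph{level} $j$ runs over $\Z$ or $\frac12+\Z$. On self-dual lines we take $\zeta=\pm1$. Then $\zeta=-1$ on a good line, with one exception: in the Steinberg case, $\zeta=1$ on the line of $q$. We call this the \emph{exceptional line}. Put $m_j=m(\zeta t^{2j})$, write segments as intervals of levels, and fix a square root of $t$.

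Let $P$ be admissible for $z$ over a finite-dimensional algebra $R\ne0$. Then
\[P(u)P(-u)=\prod_i(u^2-z_i)(u^2-z_i^{-1}).\]
By Hensel's lemma, $P$ factors according to the squares of its roots. Let $P_j$ be the monic factor of level $j$, with its roots divided by $t^j$. Thus
\[P_j(u)P_j(-u)=\pm(u^2-\zeta)^{m_j}.\]
For a monic $D$ with unit constant term, put $D^*(u)=u^{\deg D}D(u^{-1})/D(0)$. On a self-dual line, $P_{-j}=P_j^*$ and $P_0$ is palindromic.

Let $C_r(b)$ be the algebra classifying monic $Q$ of degree $r$ with $Q(u)Q(-u)=\pm(u^2-b)^r$. Symmetric polynomials in $r$ variables form a free module over the symmetric polynomials in their squares. A basis is given by the square-free monomials in the elementary symmetric functions. Hence
\begin{equation}\label{eqC}
\dim C_r(b)=2^r,\quad\text{and the involution }Q(u)\mapsto\pm Q(-u)\text{ has trace $0$ if }r\ge1.
\end{equation}
For $\zeta=\pm1$, the palindromic $Q$ of degree $2h$ with $Q(u)Q(-u)=(u^2-\zeta)^{2h}$ are classified by $C_h(2+2\zeta)$.

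We compute in parallel in $\cB_R$ and in $\cA^1/\fa_z\cA^1$. In the latter ring, the role of $P_j$ is played by $\Xi_j(v)=(v-\zeta)^{m_j}$. Both rings split into \emph{components} according to the levels of $y_1,\dots,y_r$, with idempotents given by the same polynomials in $y_1,\dots,y_r$. If $y_i$ has level $j$, put $u_i=t^{-j}x_i$ and $v_i=t^{-2j}y_i$. Writing $\sim$ for equality up to a unit, we have
\[N_i\sim\delta(x_i)P^{(i)}_{j-1}(u_i),\qquad M_i\sim(y_i+1)(y_i-\tau)\,\Xi^{(i)}_{j-1}(v_i).\]
The extra factors are units, with two exceptions. At levels $0$ and $\frac12$ of a good line, $(y_i+1)(y_i-\tau)\sim v_i-\zeta$. At level $\frac12$ of the exceptional line, $\delta(x_i)\sim u_i^2-1$.

Double primes will refer to objects built from $x_{r+1},\dots,x_n$.

\begin{lemma}\label{lemtransfer}
Let $a$ be a Laurent polynomial in $y_1,\dots,y_r$, and $a''$ one in $y_{r+1},\dots,y_n$. If $aa''\in\cI_z$, then $aN_1\cdots N_r\,\sS''(a''h)=0$ in $\cB_R$ for all $h\in\cB''$. In particular, if $aM_1\cdots M_r=0$ in $\cA^1/\fa_z\cA^1$, then $aN_1\cdots N_r=0$ in $\cB_R$.
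\end{lemma}

\begin{proof}
By \eqref{eqadm}, $aa''N=0$. Multiply by $h$ and a suitable monomial, and apply $\partial_{W''}$, which is linear over $\cB^{W''}$. For the last claim, take $a''=1$ and use the surjectivity of $\sS''$.
\end{proof}

\subsection{First step: divisibility relations}
For a Laurent polynomial $H$, put $\partial H=(H(u)-H(u^{-1}))/(u-u^{-1})$.

\begin{lemma}\label{lempal}
Let $\zeta=\pm1$, and let $D$ be monic of degree $m$ with $D(u)D(-u)=\pm(u^2-\zeta)^m$. Let $H=u^{-c}D^*$ with $c\in\Z$.
\begin{enumerate}
\item If $D\mid(u^2-1)\partial H$, then $D=D^*$.
\item If $D\mid\partial H$, then $D$ is palindromic.
\item If $m$ is odd and $D\mid(u^2-\zeta)\partial H$, then $D$ is $u-\epsilon$ times a palindromic polynomial, with $\epsilon^2=\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $R$ is local. Part (1) holds because $D$ divides $H(u^{-1})$.

If $D=D^*$, then $D(0)=\pm1$ and $H(u^{-1})=D(0)u^{2c-m}H(u)$. In (2) it follows that $u^2-1$ divides $1-D(0)u^{2c-m}$. So $D(0)=1$ and $m$ is even, which means that $D$ is palindromic.

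In (3) with $\zeta=1$, we have $D=D^*$ by (1). Then $D$ vanishes at $\epsilon=-D(0)$, and the quotient is palindromic. If $\zeta=-1$, then $D\mid(u^2+1)D^*$. Write $D=D_1D_2$ with $\deg D_1>\deg D_2$, where $D_1$ and $D_2$ reduce to powers of $u-\epsilon$ and $u+\epsilon$, and $\epsilon^2=-1$. Then $D_1\mid(u-\epsilon)D_2^*$, so $D=(u-\epsilon)D_2D_2^*$.
\end{proof}

\begin{lemma}\label{lemrel}\leavevmode
\begin{enumerate}
\item Suppose that $j$ is not the level $\frac12$ of a self-dual line. Then $P_j\mid P_{j-1}$ if $m_j\le m_{j-1}$, and $P_{j-1}\mid P_j$ otherwise.
\item On a self-dual line, let $j=\frac12$, or let $j=1$ and $m_1<m_0$. On the exceptional line, $P_j=P_j^*$. On a bad line with $m_j$ odd, $P_j$ is $u-\epsilon$ times a palindromic polynomial, with $\epsilon^2=\zeta$. In all other cases $P_j$ is palindromic.
\item On a good non-exceptional line, let $j\in\{0,-\frac12\}$ and $m_j>m_{j-1}$. Then $u^2+1$ divides $P_j/P_{j-1}$.
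\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $y_1$ have level $j$, and put $r=\max(m_j-m_{j-1},0)$. Then $M_1$ is a multiple of $(v_1-\zeta)^{m_{j-1}}$, so it is killed by $(v_1-\zeta)^r$. Lemma \ref{lemtransfer} gives $(u^2-\zeta)^rP_{j-1}=P_jH$ for some polynomial $H$. If $r=0$ we are done. If $r>0$, multiply by $P_{j-1}(-u)$ and cancel $P_j(u)$. This gives $P_j(-u)=\pm H(u)P_{j-1}(-u)$.

(2) We may assume that $m=m_j>0$. First let $j=\frac12$, and let $y_1$ have level $\frac12$. Then $N_1\sim\delta(x_1)\,\partial P_{-1/2}(u_1)$ and $M_1\sim(y_1-\tau)\,\partial\Xi_{-1/2}(v_1)$. Modulo $(v_1-\zeta)^m$ we have
\[\partial\Xi_{-1/2}(v_1)=\sum_{i=0}^{m-1}(v_1-\zeta)^{m-1-i}(v_1^{-1}-\zeta)^i=(v_1-\zeta)^{m-1}\sum_{i=0}^{m-1}(-1)^i.\]
So $v_1-\zeta$ always kills $M_1$, and $M_1=0$ if the line is good or $m$ is even. Lemmas \ref{lemtransfer} and \ref{lempal} give the claim.

Now let $j=1$, and let $y_1,y_2$ have levels $0,1$. Write $P_0=u^hp(u+u^{-1})$ and $w_i=u_i+u_i^{-1}$. In $R[u_1,u_2]/(P_0(u_1),P_1(u_2))$ we have
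\[N_1N_2\sim P_{-1}(u_1)\,\Gamma,\qquad\Gamma=\frac{p(w_2)-p(w_1)}{w_2-w_1}.\]
Similarly, with $o_i=(v_i-\zeta)^2/v_i$,
\[M_1M_2\sim(v_1+1)(v_1-\zeta)^m\sum_{i=0}^{h-1}o_1^io_2^{h-1-i}.\]
Here $(v_1-\zeta)^{2h}=(v_2-\zeta)^m=0$, so only a term with $m+2i=2h-1$ can survive. Hence $v_2-\zeta$ always kills $M_1M_2$, and $M_1M_2=0$ if $\zeta=-1$ or $m$ is even.

By Lemma \ref{lemtransfer}, $aH(u_1)\Gamma=0$, where $H=u^{-\lfloor m/2\rfloor}P_{-1}$. We may always take $a=u_2^2-\zeta$, and we may take $a=1$ if $\zeta=-1$ or $m$ is even. Apply $\partial$ in the variable $u_1$. Since $m<2h$, we have $\partial H=\Theta(u+u^{-1})$ with $\deg\Theta<h$. The coefficient of $w_1^{h-1}$ in $\Theta(w_1)\Gamma$, reduced modulo $p(w_1)$, is $\Theta(w_2)$. Therefore $a\,\partial H(u_2)=0$, and Lemma \ref{lempal} applies.

(3) Put $r=m_j-m_{j-1}$ and $Q=P_j/P_{j-1}$. Since $Q(u)Q(-u)=\pm(u^2+1)^r$, it suffices to show that $Q\mid(u^2+1)^{r-1}$. For $j=0$ this follows as in (1), because $M_1$ has the additional factor $v_1+1$.

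For $j=-\frac12$, let $y_1,y_2$ have levels $-\frac12,\frac12$. By (2),
\[P_{\pm1/2}=(u-u_1)(u-u_1^{-1})H\]
with $H$ monic over $R[u_1]/(P_j)$. The variable $u_2$ is adjoined as a root of $(u-u_1)H$, and
\[(u_2-u_2^{-1})P^{(2)}_{-1/2}(u_2)=(u_2-u_1^{-1})H(u_2)=(u_1-u_1^{-1})H(u_2).\]
The elements $u_i-u_i^{-1}$ are units, since $\zeta=-1$. Hence $N_1N_2\sim P_{j-1}(u_1)H(u_2)$.

The same identity holds for $\Xi$, and there $v_i-v_i^{-1}\sim v_i+1$. It shows that $M_2$ is a multiple of $v_1+1$. So $(v_1+1)^{r-1}$ kills $M_1M_2$. Apply Lemma \ref{lemtransfer} and take the leading coefficient in $u_2$. This gives $(u_1^2+1)^{r-1}P_{j-1}(u_1)=0$, as required.
\end{proof}

\subsection{Second step: lowering the rank}

\begin{lemma}\label{lemremove}
Fix a line, a level $j$ and a monic $D$ with $\deg D<m_j$. Assume one of the following:
\begin{enumerate}
\item[(A)] $j$ is not the level $0$ or $\frac12$ of a self-dual line, and $D=P_{j-1}$;
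\item[(B)] $j=0$ on a self-dual line, $D$ is palindromic, and $P_{-1}$ is $D$ or $D$ times a linear factor;
\item[(C)] $j=\frac12$ on a bad line, $D$ is palindromic, and $P_j=(u-\epsilon)D$ with $\epsilon^2=\zeta$.
\end{enumerate}
Form $P'$ from $P$ by replacing $P_j$ by $D$, and the factor at the inverse point by the corresponding reciprocal. Let $z'$ be the resulting parameter of smaller rank. Then $P'$ is admissible for $z'$.
\end{lemma}

\begin{proof}
In all cases $D\mid P_j$; in (A) and (B) this follows from Lemma \ref{lemrel}(1). Let $n-r$ be the rank of $z'$. We work on the component where $y_1,\dots,y_r$ have level $j$, with idempotent $\mathbf e$. We claim:
\begin{enumerate}
\item[(i)] $N_1\cdots N_r$ kills the coefficients of $P^{(r)}-P'$, and $M_1\cdots M_r$ kills $\fa_{z'}$, viewed in the variables $y_{r+1},\dots,y_n$;
\item[(ii)] the annihilator of $N_1\cdots N_r$ in $R$ is zero.
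\end{enumerate}

In cases (A) and (B) we have $N_i\sim P_{j-1}(u_i)$. The degree of the monic polynomial $P_{j-1}$ is smaller than that of the monic equation defining $u_i$. This proves (ii).

In case (A), $P_j=P_j^{(r)}\prod_{i\le r}(u-u_i)$. Modulo $D(u)$, each $D(u_i)$ is a multiple of $u-u_i$. So $\prod_iD(u_i)\cdot(P_j^{(r)}-D)$ is divisible by $D$. Its degree is less than $\deg D$, hence it is zero. In case (B) the same argument applies in the variable $u+u^{-1}$. In both cases it applies equally to $\Xi$. This proves (i).

In case (C) we have $r=1$ and $P_{-1/2}=(u-\epsilon^{-1})D$. So
\[\partial P_{-1/2}=D(u)\cdot\frac{(u-\epsilon^{-1})-u^{-\deg D}(u^{-1}-\epsilon^{-1})}{u-u^{-1}}.\]
The fraction is a Laurent polynomial with value $1$ at $\epsilon$. Thus $N_1\sim D(u_1)$, which satisfies (ii) and is killed by $u_1-\epsilon$. We saw above that $v_1-\zeta$ kills $M_1$. This proves (i).

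Now let $a''\in\cI_{z'}$. By (i), $\mathbf ea''\in\cI_z$. Lemma \ref{lemtransfer} gives $\mathbf eN_1\cdots N_r\sS''(a''h)=0$ for all $h$. By (i), we may replace $\sS''(a''h)$ by its value at $P'$. This value lies in $R$, so it vanishes by (ii).
\end{proof}

\begin{proposition}\label{propupper}
We have $\dim A_z\le\kappa(z)$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Assume that $R=A_z$ is non-zero, and let $P$ be the universal admissible polynomial.

A \emph{plateau} is an interval $[a,b]$ of a line with $m_{a-1}<m_a=\dots=m_b>m_{b+1}$. Choose a non-symmetric plateau if there is one. Replacing it by its inverse, we may assume $m_{a-1}\ge m_{b+1}$. If there is none, all segments of $\fm$ are symmetric, and we choose any plateau. In both situations $r=m_a-m_{a-1}$ is the multiplicity of $[a,b]$ in $\fm$. A non-symmetric plateau on a self-dual line avoids the levels $0$ and $\pm\frac12$.

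In each case below, Lemma \ref{lemremove} gives a homomorphism $A_{z'}\to A_z$. We show that $\kappa(z)=c\,\kappa(z')$ and that $A_z$ is generated by $c$ elements as an $A_{z'}$-module. For the latter, it suffices to recover $P$ from $P'$ and a polynomial $Q$ whose coefficients generate an algebra of dimension at most $c$. We use \eqref{eqC} and Lemma \ref{lemrel} throughout.

\emph{Case 1: $a<b$, and the plateau is not $[-\frac12,\frac12]$ on a self-dual line.} Apply (A) at level $a$. Since $P_a=P_{a+1}$ is still a factor of $P'$, we can take $c=1$. The step only shortens segments, so $\kappa(z')=\kappa(z)$.

\emph{Case 2: $a=b$ and the plateau is not symmetric.} Apply (A) at level $a$, with $Q=P_a/P_{a-1}$. Then $c=2^r$, and $k$ drops by $r$.

\emph{Case 3: the plateau is $[0,0]$ on a self-dual line.} Suppose first that $P_1$ is palindromic. Apply (B) with $D=P_1$. Then $Q=P_0/D$ is palindromic of degree $r$, so $r$ is even. On the bad line this gives $c=2^{r/2}$. On the good line $u^2+1$ divides $Q$, so $c=2^{r/2-1}$.

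Otherwise the line is bad, $m_1$ is odd, and $P_{\pm1}=(u-\epsilon)D$ with $D$ palindromic. Apply (B). Then $P_0=(u-\epsilon)^2DQ$ with $Q$ palindromic of degree $r-1$, and $\epsilon=-P_1(0)$ is determined by $P'$. So $c=2^{(r-1)/2}$. For $z'$, the number $k$ has grown by one and $m(1)=m_1-1$. Hence $\kappa(z)=c\,\kappa(z')$.

\emph{Case 4: the plateau is $[-\frac12,\frac12]$ on a self-dual line.} If the line is bad and $m_{1/2}$ is odd, apply (C). Then $Q=u-\epsilon$ and $c=2$.

Otherwise apply (A) at level $-\frac12$, and put $Q=P_{1/2}/P_{3/2}$. Lemma \ref{lemrel}(2) applies both to $P_{1/2}$ and to $P'_{1/2}=P_{3/2}$. There are four possibilities.
\begin{itemize}
\item The line is good and not exceptional. Then $Q$ is palindromic and divisible by $u^2+1$. So $r$ is even and $c=2^{r/2-1}$.
\item The line is exceptional. Then $Q=Q^*$. According to the sign $Q(0)$, the polynomial $Q$ is a palindromic one times $1$ or $u^2-1$ if $r$ is even, and times $u+1$ or $u-1$ if $r$ is odd. So $c=2^{\lfloor r/2\rfloor}+2^{\lfloor(r-1)/2\rfloor}$.
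\item The line is bad and $m_{3/2}$ is even. Then $Q$ is palindromic and $c=2^{r/2}$.
\item The line is bad and $m_{3/2}$ is odd. Then $\epsilon=-P_{3/2}(0)$ is determined by $P'$, and $Q$ is $u-\epsilon^{-1}$ times a palindromic polynomial. So $c=2^{(r-1)/2}$.
\end{itemize}
In each of them, \eqref{kappa} gives $\kappa(z)=c\,\kappa(z')$.
\end{proof}

\subsection{Third step: a geometric model}\label{ss:model}
For the lower bound we may assume $\kappa(z)\ne0$.

We first modify $\fm$. On each bad line, list the symmetric segments with repetition as $[-a_1,a_1]\supseteq[-a_2,a_2]\supseteq\cdots$. Their number can be odd only on the half-integral line. In that case append an empty segment with $a=-\frac12$. Replace the pair with indices $2i-1,2i$ by
\[[-a_{2i-1},a_{2i}]\quad\text{and}\quad[-a_{2i},a_{2i-1}].\]
Call the result $\fm'$, and call the new non-symmetric segments \emph{skew}. In $\fm'$, skew segments have multiplicity one, and symmetric segments on bad lines have even multiplicity.

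Write a segment of length $l$ as $\Delta=\{\eta_\Delta t^{2j}:j=-\frac{l-1}2,\dots,\frac{l-1}2\}$. For each distinct $\Delta\in\fm'$, choose a complex vector space $V_\Delta$ whose dimension is the multiplicity of $\Delta$. Choose perfect pairings $V_\Delta\times V_{\Delta^{-1}}\to\C$ with
\[(v,v')=-\eta_\Delta(-t/\tau)^{l-1}(v',v).\]
For symmetric $\Delta$ this is a symmetric form on good lines and an alternating form on bad lines, so the choice is possible. Let $V=\bigoplus_{\Delta,j}V_\Delta\,\mathsf e_j$, with $j$ in the range above. Define
\[\mathsf s(v\mathsf e_j)=\eta_\Delta t^{2j}v\mathsf e_j,\qquad X_0(v\mathsf e_j)=v\mathsf e_{j-1},\qquad\langle v\mathsf e_j,v'\mathsf e_{-j}\rangle=(-\tau)^j(v,v').\]
Here $X_0$ kills the lowest piece, all other pairings are zero, and a square root of $-\tau$ is fixed.

We have $\langle v,v'\rangle=-\langle v',\mathsf sv\rangle$ on $V$, and the eigenspace $V(b)$ of $\mathsf s$ has dimension $m(b)$. The isometry group $Z$ of $V$ is a product of general linear groups, $\Sp(V(1))$ and $\Or(V(-1))$. Put
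\[\fn=\{X\in\mathrm{End}\,V:\langle Xv,v'\rangle=-\tau^{-1}\langle v,Xv'\rangle\}.\]
Then $X_0\in\fn$. Through $\beta(v,v')=\langle Xv,v'\rangle$, we identify $\fn$ with the space of bilinear forms satisfying $\beta(v,v')=\tau^{-1}\beta(v',\mathsf sv)$. Such a form pairs $V(b)$ only with $V(t^2/b)$. It is symmetric on $V(\tau)$ and alternating on $V(-\tau)$. Each $X\in\fn$ lowers levels by one.

\begin{lemma}\label{lemopen}
The $Z$-orbit of $X_0$ is open and dense in $\fn$.
\end{lemma}

\begin{proof}
For levels $c\le c'$ of a line, the rank of $X_0^{c'-c}$ on level $c'$ is the number of segments of $\fm'$ containing $[c,c']$. This equals $\min_{[c,c']}m_j$, unless the line is bad and $a_{2i}<-c,\,c'\le a_{2i-1}$ for some $i$. In that case the rank is $2i-2$.

In that case put $e=\min(-c,c')$. For any $X\in\fn$, the form $\langle X^{2e}v,v'\rangle$ on level $e$ is alternating. Its rank is at most $\min_{[-e,e]}m_j=2i-1$, hence at most $2i-2$. So $X_0$ maximizes all these ranks on $\fn$, and the $X$ with the same ranks form a dense open set.

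By the classification of representations of a type $A$ quiver, such an $X$ equals $gX_0g^{-1}$ with $g$ commuting with $\mathsf s$. Define $h$ by $\langle hv,v'\rangle=\langle gv,gv'\rangle$. Then $h$ is self-adjoint and commutes with $X_0$. Choose a square root $h^{1/2}\in\C[h]$. The element $gh^{-1/2}$ lies in $Z$ and conjugates $X_0$ to $X$.
\end{proof}

Let $\cF$ be the variety of $\mathsf s$-stable complete flags $Y$ in $V$ with $Y_{2n-i}=Y_i^\perp$. Its connected components are flag varieties of $Z^\circ$. Let $\mathcal L_i=Y_i/Y_{i-1}$, and let $b_i$ be the eigenvalue of $\mathsf s$ on it. We map $\cA^1$ to $H^*(\cF,\C)$ by $y_i\mapsto b_i\exp(2c_1(\mathcal L_i))$.

Let $\mathcal E$ be the vector bundle on $\cF$ with fibre $\fn/\{\beta:\beta(Y_i,Y_{2n-i})=0\text{ for all }i\}$. It is filtered by the line bundles $(\mathcal L_i\otimes\mathcal L_j)^*$, where
\begin{equation}\label{eqpieces}
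i+j\le2n,\quad\text{and either }\ i<j,\ b_ib_j=t^2,\quad\text{or }\ i=j,\ b_i=\tau.
\end{equation}
Since $\mathcal L_{2n+1-j}=\mathcal L_j^*$, the Euler class $e(\mathcal E)$ is a unit times the image of $M'=M/\prod_i(y_i+1)$. Each $X\in\fn$ gives a section of $\mathcal E$. Let $\cF_X$ be its zero locus.

\begin{lemma}\label{lemrestrict}
Every $a\in\cI_z$ restricts to zero in $H^*(\cF_{X_0},\C)$.
\end{lemma}

\begin{proof}
Work on one component of $\cF$, and use logarithmic coordinates at the point $y=(b_1,\dots,b_n)$. In the completed local ring, $\fa_z$ generates the same ideal as the fundamental invariants of the stabilizer of this point in $W$. That stabilizer is the Weyl group of $Z^\circ$, with the factor of type $D$ replaced by the one of type $B$. So, when $V(-1)\ne0$, the Pfaffian $\mathrm{Pf}$ is replaced by $\mathrm{Pf}^2$ among the invariants, and $\prod(y_i+1)\sim\mathrm{Pf}$. When $V(-1)=0$, this product is a unit.

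The invariants form a regular sequence. Hence $aM\in\fa_z\cA^1$ implies that $aM'$ lies in the ideal of the fundamental invariants of $Z^\circ$. By Borel's presentation \cite{Bo1}, $a\cdot e(\mathcal E)=0$.

The variety $\{(X,Y):Y\in\cF_X\}$ is a vector bundle over $\cF$. It is smooth and projective over a dense open subset of $\fn$. By Lemma \ref{lemopen} and $Z$-equivariance, we may take this subset to contain $X_0$.

We use two theorems of Deligne on a smooth projective family over a smooth connected base \cite[4.1.1 and 4.2.6]{De}. First, the cohomology of a smooth compactification of the total space surjects onto the monodromy invariants in the cohomology of a fibre. Second, the monodromy representation is semisimple. By the first, the image of $H^*(\cF)$ in $H^*(\cF_{X_0})$ is the space of invariants. By the second, the Poincar\'e pairing is non-degenerate on that space. For all $a'\in H^*(\cF)$,
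\[\int_{\cF_{X_0}}aa'=\int_{\cF}aa'\,e(\mathcal E)=0.\]
So $a$ restricts to zero.
\end{proof}

\subsection{Fourth step: the variety of lifts}
Let $\cX$ be the variety of families $(\sigma_\Delta)$, with $\sigma_\Delta\in\GL(V_\Delta)$, which preserve the pairings and satisfy $\sigma_\Delta^2=\eta_\Delta$. Such a family defines an operator $\sigma$ on $V$, acting on $V_\Delta\mathsf e_j$ by $t^j\sigma_\Delta$. Then
\[\sigma\in Z,\qquad\sigma^2=\mathsf s,\qquad X_0\sigma=t\sigma X_0,\]
and $\langle v,\sigma v'\rangle$ is a symplectic form preserved by $\sigma$.

Let $R=H^{\mathrm{even}}(\cX,\C)$ and $P(u)=\prod(u-\xi\exp c)$. Here $\xi$ runs over the eigenvalues of $\sigma$, and $c$ runs over the Chern roots of the $\xi$-eigenbundle. The polynomial $P$ is palindromic. Define $Q_\Delta$ in the same way from $\sigma_\Delta$.

\begin{lemma}\label{lemadm}
The polynomial $P$ is admissible for $z$.
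\end{lemma}

\begin{proof}
Let $\widetilde\cF=\{(\sigma,Y)\in\cX\times\cF:\sigma Y=Y\}$. Over $\cX$, it is obtained by choosing an eigenline $Y_1$ of $\sigma$, then an eigenline in $Y_1^\perp/Y_1$, and so on. The projective bundle formula identifies $H^{\mathrm{even}}(\widetilde\cF)$ with $\cB_R$, through $x_i\mapsto\xi_i\exp c_1(\mathcal L_i)$. Here $\xi_i$ is the eigenvalue of $\sigma$ on $\mathcal L_i$.

The operator $\beta\mapsto\beta(\sigma\,\cdot,\sigma\,\cdot)$ acts on the pullback of $\mathcal E$. Its $t$-eigenbundle $\mathcal E_t$ is filtered by the pieces in \eqref{eqpieces} with $\xi_i\xi_j=t$. Pieces with $i=j$ occur only when $t=\tau$, that is, in the Steinberg case. Hence $e(\mathcal E_t)\sim N$.

The section given by $X_0$ lies in $\mathcal E_t$. So $N$ restricts to zero outside the preimage of $\cF_{X_0}$. By Lemma \ref{lemrestrict}, any $a\in\cI_z$ restricts to zero on the preimage of a tubular neighbourhood of $\cF_{X_0}$. These two open sets cover $\widetilde\cF$, so $aN=0$. Now use \eqref{eqadm}.
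\end{proof}

\begin{lemma}\label{lemimage}
The image of $A_z\to R$ is the subalgebra generated by the coefficients of all the $Q_\Delta$.
\end{lemma}

\begin{proof}
The image is generated by the coefficients of the $P_j$. After rescaling the variable of each $Q_\Delta$, the polynomial $P_j$ is the product of the $Q_\Delta$ over the distinct $\Delta\in\fm'$ containing $j$.

On a self-dual line, keep only the levels $j\ge0$ and the segments meeting them. There, a skew pair occupies the same levels as the two symmetric segments it replaced. It contributes factors $u-\epsilon_i$ and $u-\epsilon_i^{-1}$ to them, with $\epsilon_i$ locally constant on $\cX$. So $P_j$ is a product of polynomials $Q'_\Delta$ over the distinct $\Delta\in\fm$ containing $j$. Each $Q'_\Delta$ is $Q_\Delta$ (or $1$, if $\Delta\notin\fm'$) times at most two of these linear factors.

Any two segments of $\fm$ on a line are nested or separated by a gap. Hence their indicator functions are linearly independent, also after restriction to $j\ge0$. So the power sums of the roots of each $Q'_\Delta$ are linear combinations of those of the $P_j$. Finally, $Q_\Delta(0)=1$ for symmetric $\Delta$ on a bad line. The $\epsilon_i$ can therefore be read off successively from the constant terms of the $Q'_\Delta$, starting with the longest segment.
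\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The variety $\cX$ is a product over the sets $\{\Delta,\Delta^{-1}\}$ in $\fm'$. By Lemma \ref{lemimage} and the K\"unneth formula, $A_z$ surjects onto the tensor product of the algebras $R_\Delta$ generated by the Chern characters of the eigenbundles on the factors.

The factors are homotopy equivalent to unions of complex, quaternionic, Lagrangian, orthogonal or real Grassmannians. The classical presentations of their rings of characteristic classes \cite{Bo1} give the following, where $r=\dim V_\Delta$.
\[\begin{array}{lll}
\text{segment}&\text{factor of }\cX&R_\Delta\\\hline
\text{non-symmetric}&\bigsqcup_a\GL_r/(\GL_a\times\GL_{r-a})&C_r(\eta_\Delta)\\
\text{symmetric, bad line, }\eta_\Delta=1&\bigsqcup_a\Sp_r/(\Sp_{2a}\times\Sp_{r-2a})&C_{r/2}(4)\\
\text{symmetric, bad line, }\eta_\Delta=-1&\Sp_r/\GL_{r/2}&C_{r/2}(0)\\
\text{good, }\eta_\Delta=-1&\Or_r/\GL_{r/2}&C_{r/2-1}(0)\\
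\text{good, }\eta_\Delta=1&\bigsqcup_a\Or_r/(\Or_a\times\Or_{r-a})&C_{\lfloor r/2\rfloor}(4)\times C_{\lfloor(r-1)/2\rfloor}(4)
\end{array}\]
The last entry consists of the rings generated by the Pontryagin classes of the real Grassmannians. By \eqref{eqC}, the tensor product has dimension $\kappa(z)$. Proposition \ref{propupper} now shows that
\begin{equation}\label{eqtensor}
A_z\simeq\bigotimes R_\Delta.
\end{equation}

The involution $\iota$ acts on each factor by $Q_\Delta(u)\mapsto\pm Q_\Delta(-u)$. In the last row, it exchanges the two rings if $r$ is odd and preserves each of them if $r$ is even. By \eqref{eqC}, its trace on $R_\Delta$ is $1$ if $\Delta$ is good and $r=2$, and $0$ otherwise.
\end{proof}

\section{An application to $\PGU_{n,n}$}

Put $w_i=x_i+x_i^{-1}$ and $\vartheta=w_1\cdots w_n$. The ring $\cB^W$ consists of the symmetric polynomials in the $w_i$, and $(\cA^1)^W$ consists of those in the $w_i^2$. Moreover $\cA^W=(\cA^1)^W[\vartheta]$.

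\subsection{Generic unramified representations}
\begin{proof}[Proof of Theorem \ref{thm1}]
A generic unramified irreducible representation of the adjoint group $\PGU_{n,n}(F)$ is a full principal series \cite[Theorem 2.7]{Li}. So $\dim\Pi^J=|W|$. The ring $\cA$ is the group algebra of a weight lattice of type $B_n$, hence it is free of rank $|W|$ over $\cA^W$ \cite{St}. Therefore $\Pi^J=\cH e_K/\fa\cH e_K$, where $\fa$ is the maximal ideal of $\cA^W$ killing $\Pi^J$. By Theorem \ref{thmCS},
\[\Hom_G(\Pi,\cV)\simeq(\cB^W/\fa\cB^W)^*.\]
The module $\cB^W$ is free over $\cA^W$. A basis is given by the $2^{n-1}$ square-free monomials in the first $n-1$ elementary symmetric functions of the $w_i$. This settles the case of odd $n$, where there is one similarity class. For even $n$, the involution $x\mapsto-x$ fixes $\cA^W$, and its eigenspaces correspond to the two similarity classes. Exactly half of the basis elements are even, so each class has multiplicity $2^{n-2}$.
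\end{proof}

\subsection{The general case}
Let $\Pi$ be an irreducible representation of $\PGU_{n,n}(F)$ which is unramified, or generic with a non-zero Iwahori-fixed vector. Let $(\cA^1)^W$ act on $\Pi^J$ through $z$, and let $\vartheta$ act by the scalar $c_\Pi$. Then $c_\Pi^2=\prod_i(z_i+2+z_i^{-1})$. Twisting $\Pi$ by the unramified quadratic character of the similitude factor changes the sign of $c_\Pi$.

In the Steinberg case, call a good segment of $\fm$ \emph{special} if its length is $2$ modulo $4$. In the spherical case no segment is special. Let $e$ be the number of distinct special segments, and let $\fm'$ be as in \S\ref{ss:model}.

\begin{theorem}\label{thmGU}
The space $\Hom_G(\Pi,\cV)$ is dual to $A_z/(\vartheta-c_\Pi)$. Its dimension $\kappa'$ is zero if $\kappa(z)=0$. Otherwise it is given as follows.
\begin{enumerate}
\item If $m(-1)>0$, then $\kappa'=\kappa(z)$.
\item Suppose that $m(-1)=0$. If $\fm'$ has a segment of odd length, or a special segment has odd multiplicity, then $\kappa'=\kappa(z)/2$.
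\item In the remaining case, $\kappa'=\frac12(1\pm3^{-e})\kappa(z)$. The sign is the value of $\vartheta/c_\Pi$ at any $\sigma\in\cX$ with $\sigma_\Delta=1$ for all special $\Delta$.
\end{enumerate}
For odd $n$, the space $\Hom_{S_B}(\Pi,\psi_B)$ has dimension $\kappa'$. For even $n$, the dimensions for $B_\pm$ are $\lceil\kappa'/2\rceil$ and $\lfloor\kappa'/2\rfloor$, in some order.
\end{theorem}

\begin{proof}
Suppose that a semisimple module is generated by a vector which spans its space of $K$-fixed vectors (resp.\ vectors of Steinberg type). Then the module is irreducible. The image of $G^1$ has index two in $\PGU_{n,n}(F)$, so restriction and induction preserve semisimplicity.

By (H2) and (H4), it follows that the distinguished vector of $\Pi$ generates an irreducible $G^1$-module $\pi$. Conversely, suppose that $f_\ell$ generates $\pi$ under $G^1$ and that $\vartheta f_\ell=c_\Pi f_\ell$. Then $f_\ell$ generates an irreducible $G$-module. This module is $\Pi$, since $\cA^W$ acts on both by the same character. The first assertion now follows from Proposition \ref{propcrit}.

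If $m(-1)>0$, then $c_\Pi=0$ and some good segment $\Delta$ contains $-1$. The polynomial $Q_\Delta$ is $u^2+1$ times the palindromic polynomial classified by $C_{r/2-1}(0)$. So $u^2+1$ divides $P$, and $\vartheta=0$ in $A_z$. This gives (1).

If $m(-1)=0$, then $\vartheta/c_\Pi$ has square one. It is thus a locally constant sign on $\cX$, and
\[\kappa'=\tfrac12\big(\kappa(z)+\operatorname{tr}(\vartheta/c_\Pi)\big).\]
We compute the trace factor by factor in \eqref{eqtensor}. Let $\Delta$ have length $l$. Negating a pair of dual eigenvalues of $\sigma_\Delta$ and $\sigma_{\Delta^{-1}}$ multiplies the sign by $(-1)^l$. So a segment of odd length contributes an alternating sum of binomial coefficients, which is zero.

On the exceptional line, negating a single eigenvalue multiplies the sign by $(-1)^{l/2}$. So a special segment contributes $2^{\lfloor r/2\rfloor}-2^{\lfloor(r-1)/2\rfloor}$. This is $0$ for odd $r$ and $\gamma_\Delta/3$ for even $r$. On every other factor the sign is constant. This proves (2) and (3).

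Finally, let $n$ be even. The quotient $A_z/(\vartheta-c_\Pi)$ is an $\iota$-stable product of local factors of $A_z$. The involution $\iota$ fixes at most one point of $\operatorname{Spec}A_z$, because the condition $P(u)=P(-u)$ determines $P\in\C[u]$. So its trace on the quotient is either $0$ or its trace on $A_z$. By Theorem \ref{thmA} it is $0$ or $1$, which gives the last assertion.
\end{proof}

\end{document}
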